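\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newcommand{\F}{\mathbb F}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}[section]

\title{The fractional Haemers bound of Mycielskians and categorical products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fractional Haemers bound is an upper bound on Shannon capacity, obtained
from the fractional chromatic number by replacing sets of colors with linear
subspaces. Csonka conjectured that its value on a generalized Mycielskian is
given by Tardif's formula for the fractional chromatic number. This was known
when the bound equals the clique number of the original graph. We prove the
conjecture for all graphs and all fields, and obtain the same formula for the
projective rank. Csonka and Simonyi asked whether every parameter in the
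asymptotic spectrum of graphs has some formula of this kind. We show that the
answer is no. We also prove that the fractional Haemers bound satisfies the
Hedetniemi-type equality for vertex-transitive graphs, and satisfies it up to a
factor of two for all graphs.
\end{abstract}

\section{Introduction}

The fractional Haemers bound, introduced by Blasiak \cite{Bl} and studied by
Bukh and Cox \cite{BC}, is a relaxation of the rank bound of Haemers \cite{Ha}.
Fix a field $\F$. A {\em $(d,r)$-representation} of a graph $G$ assigns to each
vertex $v$ an $r$-dimensional subspace $X_v$ of a $d$-dimensional space over
$\F$, where $r\ge1$, so that
$$X_v\cap\sum_{w\in N(v)}X_w=\{0\}$$
for all $v$. Here $N(v)$ is the neighborhood of $v$, and all graphs are finite,
simple and have at least one vertex. The {\em fractional Haemers bound} is
$$h(G)=h_\F(G):=\inf\{d/r: G \hbox{ has a $(d,r)$-representation}\}.$$
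(Much of the literature attaches this number to the complement of $G$.) If
$\F=\mathbb C$ and adjacent vertices must get orthogonal subspaces, the infimum
is the {\em projective rank} $\xi(G)$ of \cite{MR}. If all subspaces must be
spanned by standard basis vectors, it is the fractional chromatic number
$\chi^*(G)$.

These three parameters and the Lov\'asz number $\bar\vartheta$ of the complement
are the classical members of Zuiddam's {\em asymptotic spectrum} \cite{Zu}. Its
members, the {\em spectral points}, are the graph parameters that equal $1$ on
$K_1$, are monotone under homomorphisms, additive under joins and multiplicative
under the OR-product. (Two pairs are adjacent in the OR-product if they are
adjacent in at least one coordinate.) Zuiddam proved that the Shannon capacity
of the complement of $G$ is the least value of a spectral point on $G$.

For $n\ge1$ the {\em generalized Mycielskian} $M_n(G)$ has vertex set
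$(V(G)\times\{0,\dots,n-1\})\cup\{z\}$. The vertices $(v,i)$ and $(w,j)$ are
adjacent if $vw\in E(G)$ and either $|i-j|=1$ or $i=j=0$. The {\em apex} $z$ is
adjacent to all vertices $(v,n-1)$. We say that $(v,i)$ is on {\em level} $i$,
and $z$ is on level $n$. Extending the case $n=2$ due to Larsen, Propp and
Ullman \cite{LPU}, Tardif \cite{Ta} proved
$$\chi^*(M_n(G))=\chi^*(G)+\frac1{\sigma_n(\chi^*(G))},\qquad\hbox{where}\quad
\sigma_n(q):=\sum_{k=0}^{n-1}(q-1)^k.$$
Csonka and Simonyi \cite{CS} found a different formula that expresses
$\bar\vartheta(M_2(G))$ in terms of $\bar\vartheta(G)$. They asked whether
$\varphi(G)$ determines $\varphi(M_n(G))$ for every spectral point $\varphi$
(Problem~5 in \cite{CS}; see also \cite{Cs}).

Csonka \cite{Cs} conjectured that Tardif's formula holds for $h$. He proved that
it is an upper bound, and that it is exact when $h(G)$ is the clique number of
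$G$. His proof extends that of \cite{BC} for odd cycles. As he points out, the
lower bounds for $\chi^*$ and $\bar\vartheta$ come from dual programs, and no
such formulation is available for $h$. We prove the conjecture, and our proof
applies to the projective rank too. Thus each of the four classical kinds of
spectral point has a formula for $M_2$. Nevertheless, we show that the question
of Csonka and Simonyi has a negative answer.

Our method resembles the way Simonyi, Tardos and Zsb\'an \cite{STZ}
treat fractional local colorings. In their Theorem~2 an arbitrary independent
set is completed using a fixed optimal one. In their Theorem~4 a local coloring
is turned into a global one by a single random choice: every outcome respects
all the edges, so success can be examined one vertex at a time. We combine an
arbitrary representation of $M_n(G)$ with a nearly optimal representation of
$G$, placed in a random position. Again every position respects all the edges,
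and it is enough to find a good position for each vertex separately.

The passage from local to global also helps with the categorical product
$G\times H$, where pairs are adjacent if they are adjacent in both coordinates.
The Hedetniemi-type equality
$\varphi(G\times H)=\min\{\varphi(G),\varphi(H)\}$ was proved for $\chi^*$ by
Zhang \cite{Zha} in the vertex-transitive case and by Zhu \cite{Zhu} in general.
It also holds for $\bar\vartheta$ \cite{GRSS}. Simonyi \cite{Si} raised the
question for Shannon capacity and related it to the asymptotic spectrum, and
Zeiss \cite{Ze} recently found spectral points that violate the equality. We
prove the analogue of Zhang's theorem for $h$. For arbitrary graphs we obtain
the equality only up to a factor of two.

Csonka's conjecture is proved in Section~\ref{myc}, apart from an explicit
construction, Lemma~\ref{blocks}, which we verify in Section~\ref{last}.
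Section~\ref{neg} gives the spectral point that has no Mycielski formula, and
Section~\ref{prod} deals with the categorical product.

\section{Mycielskians: the Haemers bound and the projective rank}\label{myc}

\subsection{Representations by linear maps}

It is convenient to describe subspaces by maps, and to let their dimensions
vary.

\begin{defi}
A {\em representation} of $G$ in a finite-dimensional space $V$ consists of
linear maps $a_v:\F^{r_v}\to V$ and $b_v:V\to\F^{r_v}$ for $v\in V(G)$, such
that $b_va_v$ is invertible for all $v$, and $b_va_w=0$ whenever $v$ and $w$ are
adjacent. We call $r_v\ge0$ the {\em rank} and $r_v/\dim V$ the {\em relative
rank} of $v$. The representation is {\em orthogonal} if $V$ is a complex inner
product space and $b_v=a_v^\dagger$. It is a {\em coordinate representation} if
$V=\F^d$ and $a_v,b_v$ are the inclusion of, and the projection onto, a set of
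coordinates.
\end{defi}

The images $X_v$ of the maps $a_v$ satisfy the condition in the Introduction.
Conversely, given such subspaces, we can choose $b_v$ to be injective on $X_v$
and zero on $\sum_{w\in N(v)}X_w$. So the general, orthogonal and coordinate
representations with all ranks equal define $h$, $\xi$ and $\chi^*$,
respectively.

The following observations apply to all three kinds. We may assume that $b_va_v$
is the identity. We may decrease any rank by passing to a subspace. Direct sums
of representations of $G$ represent $G$, and tensor products of representations
represent the OR-product.

When dealing with $h$ we may also assume that $\F$ is infinite. Indeed, a
$(d,r)$-representation over the algebraic closure of $\F$ is defined over an
extension of some finite degree $m$, and is then an $(md,mr)$-representation
over $\F$. So $h$ does not change if we pass to the algebraic closure.

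\subsection{Equality in Tardif's formula}

\begin{thm}\label{main}
Let $\varphi$ be the fractional Haemers bound over any field, or the projective
rank. For every graph $G$ and every $n\ge1$,
$$\varphi(M_n(G))=\varphi(G)+\frac1{\sigma_n(\varphi(G))}.$$
\end{thm}

The upper bound comes from the next lemma. The construction goes back to Tardif
\cite{Ta}, and part (b) for $h$ is due to Csonka \cite{Cs}. We need part (a) in
Section~\ref{neg}.

\begin{lem}\label{blocks}
Suppose that $G$ has an $(e,\rho)$-representation of one of the three kinds,
with $q=e/\rho\ge2$.

\noindent (a) Let $z_0,\dots,z_n$ be nonnegative rationals with sum $1$. Then
$M_n(G)$ has a representation of the same kind in which the vertices on level
$i$, for $0\le i\le n$, have relative rank
$$\frac1q\sum_{j>i}z_j+\sum_{j<i,\ i-j\ {\rm odd}}z_j.$$

\noindent (b) $M_n(G)$ has a $(d,r)$-representation of the same kind with
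$d/r=q+1/\sigma_n(q)$.
\end{lem}

The lower bound comes from the following construction in the opposite direction.

\begin{lem}\label{down}
Suppose that $M_n(G)$ has a $(d,r)$-representation and $G$ has an
$(e,\rho)$-representation with $q=e/\rho\ge2$, over the same infinite field.
Then $G$ has a $(d',r')$-representation with
$$\frac{d'}{r'}=\frac dr-\frac1{\sigma_n(q)}.$$
If the two given representations are orthogonal, the new one can be chosen
orthogonal.
\end{lem}

\proof
Let the maps $a_{(v,i)},b_{(v,i)},a_z,b_z$ form the given representation of
$M_n(G)$ in the space $V$. For $0\le i\le n-1$ put
$$w_i=(e-\rho)^{n-1-i}\rho^{i+1}=\rho^n(q-1)^{n-1-i},\qquad w=\sum_iw_i.$$
(These numbers are proportional to the weights of the levels in the fractional
clique of \cite{LPU,Ta}.) Then $w_i/\rho$ is a positive integer, and
\begin{equation}\label{weights}
w_{i-1}+w_i=e\cdot\frac{w_i}{\rho}\quad(i\ge1),\qquad
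\frac{w_{n-1}}w=\frac1{\sigma_n(q)}.
\end{equation}
Let $W=W_0\oplus\dots\oplus W_{n-1}$ with $\dim W_i=w_i$. Write $\iota_i:W_i\to
W$ and $\pi_i:W\to W_i$ for the inclusions and projections. In the orthogonal
case we take an orthogonal direct sum.

For $1\le i\le n-1$ let $E_i=W_{i-1}\oplus W_i$. By (\ref{weights}), the direct
sum of $w_i/\rho$ copies of the given representation of $G$ is a representation
in $E_i$ with all ranks equal to $w_i$. We write it as
$$\alpha_{v,i}:W_i\to E_i,\qquad\beta_{v,i}:E_i\to W_i,$$
with $\beta_{v,i}\alpha_{v,i}$ the identity.

We move these representations by a tuple $g=(g_1,\dots,g_{n-1})$, where $g_i$ is
an invertible linear map of $E_i$. In the orthogonal case each $g_i$ is required
to be unitary. For $i\ge1$ let
$$\alpha^g_{v,i}=g_i\alpha_{v,i}:W_i\to W,\qquad
\beta^g_{v,i}=\beta_{v,i}g_i^{-1}:W\to W_i,$$
where the second map is taken to be zero on the summands outside $E_i$. On level
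$0$ let $\alpha^g_{v,0}=\iota_0$ and $\beta^g_{v,0}=\pi_0$. Now define
$A_v:\F^r\otimes W\to V\otimes W$ and $B_v:V\otimes W\to\F^r\otimes W$ by
$$A_v=\sum_{i=0}^{n-1}a_{(v,i)}\otimes\alpha^g_{v,i}\pi_i,\qquad
B_v=\sum_{i=0}^{n-1}b_{(v,i)}\otimes\iota_i\beta^g_{v,i}.$$
In the orthogonal case $B_v=A_v^\dagger$. For any two vertices $u,v$ of $G$ we
have
\begin{equation}\label{gram}
B_vA_u=\sum_{i,j}b_{(v,i)}a_{(u,j)}\otimes
\iota_i\beta^g_{v,i}\alpha^g_{u,j}\pi_j.
\end{equation}

First we show that $B_vA_u=0$ for adjacent $u,v$ and {\em every} $g$. Consider
one term of (\ref{gram}). If $|i-j|=1$ or $i=j=0$, then $(v,i)$ and $(u,j)$ are
adjacent in $M_n(G)$, so the first tensor factor is zero. If $i=j\ge1$, the
second factor is zero because $\beta_{v,i}\alpha_{u,i}=0$. If $|i-j|\ge2$, the
second factor is zero because $E_i$ and $E_j$ share no summand (here $E_0$ means
$W_0$).

Next we fix a single vertex $v$ and find a $g$ for which $B_vA_v$ is invertible.
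For $i\ge1$ the space $E_i$ is the direct sum of the image of $\alpha_{v,i}$ and
the kernel of $\beta_{v,i}$, and this kernel has dimension $w_{i-1}$. Let $g_i$
send $\alpha_{v,i}x$ to $x$ for all $x\in W_i$, and map the kernel
isomorphically onto $W_{i-1}$. In the orthogonal case $\alpha_{v,i}$ is an
isometry and the kernel is the orthogonal complement of its image, so $g_i$ can
be taken unitary. For this $g$ we have $\alpha^g_{v,i}=\iota_i$ and
$\beta^g_{v,i}=\pi_i$ for all $i$. Thus (\ref{gram}) becomes
$$B_vA_v=\sum_ib_{(v,i)}a_{(v,i)}\otimes\iota_i\pi_i,$$
which is invertible.

It follows that a single $g$ serves all vertices. Indeed, $\det(B_vA_v)$,
multiplied by a suitable power of $\prod_i\det g_i$, is a polynomial in the
entries of $g$, and we have just seen that it is not zero. The product of these
polynomials over all $v$ and of $\prod_i\det g_i$ is a nonzero polynomial, so it
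takes a nonzero value over our infinite field. In the orthogonal case
$\det(B_vA_v)$ is a real analytic function on a product of unitary groups, which
is connected. As it is not identically zero, it is nonzero with probability $1$
for a Haar random $g$. In either case we fix a $g$ that is good for every $v$.
The maps $A_v,B_v$ then represent $G$ in $V\otimes W$ with all ranks equal to
$rw$.

Finally we use the apex to shrink the space. Let $Z=\ker b_z$ and
$W'=W_0\oplus\dots\oplus W_{n-2}$. The subspace $Z$ has codimension $r$ in $V$
and contains the image of every $a_{(v,n-1)}$. For $i\le n-2$ the image of
$\alpha^g_{v,i}$ lies in $W'$. Hence the image of every $A_v$ lies in
$$L=Z\otimes W+V\otimes W'.$$
The quotient of $V\otimes W$ by $L$ is $(V/Z)\otimes(W/W')$, so $\dim
L=dw-rw_{n-1}$. Restricting the maps $B_v$ to $L$ gives a
$(dw-rw_{n-1},rw)$-representation of $G$, which is orthogonal in the orthogonal
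case. By (\ref{weights}) it has the required ratio.
\hfill$\Box$

\medskip\par\noindent
{\bf Proof of Theorem~\ref{main}.}
If $G$ has no edge, then $\varphi(G)=1$, while $M_n(G)$ is bipartite and has an
edge. So both sides equal $2$. Otherwise every $(e,\rho)$-representation of $G$
has $q=e/\rho\ge2$. For each such representation of the appropriate kind,
Lemmas~\ref{down} and \ref{blocks}(b) give
$$\varphi(G)+\frac1{\sigma_n(q)}\le\varphi(M_n(G))\le q+\frac1{\sigma_n(q)}.$$
Let $q$ tend to $\varphi(G)$.
\hfill$\Box$

\medskip\par\noindent
{\bf Remark 1.} Theorem~\ref{main} can be iterated, since it makes no assumption
on $G$. Hence $h_\F=\xi=\chi^*$ for every field and every graph obtained from a
complete graph by any sequence of operations $M_n$. For example, the Gr\"otzsch
graph $M_2(M_2(K_2))$ has fractional Haemers bound and projective rank $29/10$.
\hfill$\diamond$

\section{A spectral point with no Mycielski formula}\label{neg}

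In this section $\F$ is the two-element field. We show that the property of
having a formula can be lost when we interpolate between $h$ and $\chi^*$,
although these two parameters have the very same formula.

\begin{thm}\label{noformula}
There are a spectral point $\varphi$ and a graph $J$ with
$\varphi(J)=\varphi(K_{84})$ and $\varphi(M_2(J))<\varphi(M_2(K_{84}))$.
\end{thm}

We use the interpolation of Vrana \cite{Vr}, which is also the main tool of
\cite{Ze}. Let $f$ be a spectral point and $P$ a probability distribution on
$V(G)$. Let $G^k_{P,\varepsilon}$ be the subgraph of the $k$th OR-power of $G$
induced by the sequences whose empirical distribution is within $\varepsilon$ of
$P$. Put
$$f(G,P)=\lim_{\varepsilon\to0}\limsup_{k\to\infty}
f(G^k_{P,\varepsilon})^{1/k}.$$
Theorems 1.1 and 1.2 of \cite{Vr}, stated there for complements, give the
following. The function $\log f(G,P)$ is concave in $P$, we have
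$f(G)=\max_Pf(G,P)$, and for any two spectral points $f_1,f_2$ the parameter
$\max_P\sqrt{f_1(G,P)f_2(G,P)}$ is again a spectral point. We take
$$\varphi(G)=\max_P\sqrt{h(G,P)\,\chi^*(G,P)}.$$

\begin{lem}\label{weighted}
Suppose that $G$ has a representation with relative ranks $\lambda_v>0$ and a
coordinate representation with relative ranks $\mu_v>0$. Then
$$h(G)\le\varphi(G)\le\max_v(\lambda_v\mu_v)^{-1/2}.$$
\end{lem}

\proof
As $h\le\chi^*$ on all graphs, we have $h(G,P)\le\chi^*(G,P)$ for all $P$. This
gives the lower bound.

In the $k$th tensor power of the first representation, a sequence with empirical
distribution $P'$ has relative rank $\prod_v\lambda_v^{kP'(v)}$. Decrease all
ranks on $G^k_{P,\varepsilon}$ to the smallest one and let $\varepsilon\to0$. We
get $h(G,P)\le\prod_v\lambda_v^{-P(v)}$. In the same way
$\chi^*(G,P)\le\prod_v\mu_v^{-P(v)}$, and the upper bound follows.
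\hfill$\Box$

\medskip\par\noindent
{\bf Proof of Theorem~\ref{noformula}.}
We use a graph of the type considered by Haemers \cite{Ha}. The vertices of $J$
are the ${28\choose3}=3276$ triples of a $28$-element set, and two triples are
adjacent if their intersection has even size.

The incidence vectors, with $b_v$ the transpose of $a_v$, form a
$(28,1)$-representation. If we split the ground set into seven $4$-element sets,
the triples inside these sets form a clique of size $28$. So $h(J)=28$.

An independent set of $J$ consists of triples pairwise meeting in exactly one
point. Suppose that some point is in four of them. A triple cannot meet four
disjoint pairs, so all members contain this point. The largest size of such a
family is $13$. If no point is in four members, then a fixed member meets at
most six others, and the family has size at most $7$. So the independence number
is $13$. As $J$ is vertex-transitive, $\chi^*(J)=3276/13=252$, and this value is
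attained by a coordinate representation.

By concavity and vertex-transitivity, the uniform distribution maximizes both
$h(J,P)$ and $\chi^*(J,P)$. Therefore
$$\varphi(J)=\sqrt{28\cdot252}=84=\varphi(K_{84}).$$
By Lemma~\ref{weighted} and Theorem~\ref{main} (here the special case from
\cite{Cs} suffices),
$$\varphi(M_2(K_{84}))\ge h(M_2(K_{84}))=84+\frac1{84}.$$

To bound $\varphi(M_2(J))$, put $u=1/84$ and apply Lemma~\ref{blocks}(a) twice
with $n=2$. For the $(28,1)$-representation take $(z_0,z_1,z_2)=(0,u,1-u)$. For
the coordinate representation with $q=252$ take
$(z_0,z_1,z_2)=(u^2,u,1-u-u^2)$. Using $252u=3$, we get these relative ranks:
$$\begin{array}{c|ccc}
&\hbox{level }0&\hbox{level }1&\hbox{apex}\\ \hline
\lambda&1/28&(1-u)/28&u\\
\mu&(1-u^2)/252&(1+2u-u^2)/252&u
\end{array}$$
The three products $\lambda\mu$ are $u^2(1-u^2)$, $u^2(1+u-3u^2+u^3)$ and $u^2$,
and the first is the smallest. Since $(1-u^2)(1+u^2)^2=1+u^2-u^4-u^6>1$,
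Lemma~\ref{weighted} gives
$$\varphi(M_2(J))\le\frac{84}{\sqrt{1-u^2}}<84(1+u^2)=84+\frac1{84}.$$
\hfill$\Box$

\section{The fractional Haemers bound of a categorical product}\label{prod}

Here $\F$ is an arbitrary field again, and we may assume that it is infinite.
The projections show that $h(G\times H)\le\min\{h(G),h(H)\}$.

\begin{thm}\label{hedet}
\par\noindent
(a) If $G$ and $H$ are vertex-transitive, then $h(G\times H)=\min\{h(G),h(H)\}$.

\noindent (b) For all graphs $G$ and $H$,
$$h(G\times H)\ge\frac{h(G)h(H)}{h(G)+h(H)}\ge\frac12\min\{h(G),h(H)\}.$$
\end{thm}

The tool for part (a) says that only the dimensions seen locally at a vertex
matter. Its special case $X_v\cap Y_v=\{0\}$ is the generic projection argument
that connects local colorings with linear representations, cf.\ \cite{KPS,SDL}.
We add a generic intersection, which removes the common part of the two spaces.

\begin{lem}\label{local}
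Let subspaces $X_v,Y_v$ of a finite-dimensional space $V$ be given for
$v\in V(G)$, with $X_w\subseteq Y_v$ whenever $w\in N(v)$. Suppose that
$\dim X_v=x$, $\dim Y_v=y$ and $\dim(X_v\cap Y_v)=x-\gamma$ for all $v$. Then
$$y-x\ge(h(G)-2)\gamma.$$
\end{lem}

\proof
If $\gamma=0$, then $X_v\subseteq Y_v$ and the claim is clear. Let $\gamma>0$.
Over an infinite field, finitely many subspaces of equal dimension have a common
complement. It can be built one vector at a time, since a space is not a finite
union of proper subspaces.

Let $C$ be a common complement of the spaces $X_v\cap Y_v$ in $V$. Then
$X'_v=C\cap X_v$ and $Y'_v=C\cap Y_v$ intersect trivially, and have dimensions
$\gamma$ and $y-x+\gamma$. Let $D$ be a common complement of the spaces
$X'_v+Y'_v$ in $V$. The quotient map to $V/D$ is injective on each $X'_v+Y'_v$,
and $X'_w\subseteq Y'_v$ for $w\in N(v)$. So the images of the spaces $X'_v$
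form a $(y-x+2\gamma,\gamma)$-representation of $G$.
\hfill$\Box$

\medskip\par\noindent
{\bf Proof of Theorem~\ref{hedet}.}
Let the subspaces $U_{uv}\subseteq V$, for $u\in V(G)$ and $v\in V(H)$, form a
$(d,r)$-representation of $G\times H$. Put
$$Q_{uv}=\sum_{u'\in N(u)}U_{u'v},\qquad S_{uv}=\sum_{v'\in N(v)}Q_{uv'}.$$
Then $S_{uv}$ is the span of the subspaces at the neighbors of $(u,v)$, so
$U_{uv}\cap S_{uv}=\{0\}$. Separating the part $U_{uv}\cap Q_{uv}$ of $U_{uv}$
will play the role of Zhu's partition of an independent set \cite{Zhu}.

\medskip\par\noindent
(a) Let $m=\min\{h(G),h(H)\}$. We may assume that both graphs have an edge, so
$m\ge2$. Replace the representation by the direct sum of its translates under
${\rm Aut}(G)\times{\rm Aut}(H)$. This keeps the ratio $d/r$. As the group is
transitive, it makes the dimensions of $Q_{uv}$, $S_{uv}$, $U_{uv}\cap Q_{uv}$
and $Q_{uv}\cap S_{uv}$ independent of $(u,v)$. We drop the subscripts when
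writing these dimensions, and put
$$\gamma_1=r-\dim(U\cap Q),\qquad\gamma_2=\dim Q-\dim(Q\cap S).$$
The subspaces $U_{uv}\cap Q_{uv}$ and $Q_{uv}\cap S_{uv}$ of $Q_{uv}$ intersect
trivially. Hence $\gamma_2\ge\dim(U\cap Q)$, that is, $\gamma_1+\gamma_2\ge r$.

Apply Lemma~\ref{local} to $G$ with the pairs $(U_{uv},Q_{uv})$ for a fixed $v$,
and to $H$ with the pairs $(Q_{uv},S_{uv})$ for a fixed $u$. We get
$$\dim Q-r\ge(m-2)\gamma_1,\qquad\dim S-\dim Q\ge(m-2)\gamma_2.$$
Adding these gives $\dim S\ge(m-1)r$, and so $d\ge r+\dim S\ge mr$.

\medskip\par\noindent
(b) There is a distribution $P$ on $V(G)$ such that the relative ranks
$\lambda_u$ of every representation of $G$ satisfy
$\sum_uP(u)\lambda_u\le1/h(G)$. Otherwise, by compactness, finitely many
representations would witness the failure of all $P$. By the minimax theorem,
some rational convex combination of their relative ranks would then exceed
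$1/h(G)$ at every vertex. A direct sum realizes this combination, contradicting
the definition of $h(G)$. Let $P'$ be such a distribution for $H$.

Put $B_{uv}=U_{uv}\cap Q_{uv}$, and let $A_{uv}$ be a complement of $B_{uv}$ in
$U_{uv}$. For fixed $v$ the spaces $A_{uv}$ represent $G$, because $A_{uv}$
meets $Q_{uv}$ trivially. For fixed $u$ the spaces $B_{uv}$ represent $H$,
because $B_{uv'}\subseteq S_{uv}$ for $v'\in N(v)$. Therefore
$$r=\sum_{u,v}P(u)P'(v)(\dim A_{uv}+\dim B_{uv})\le\frac d{h(G)}+\frac d{h(H)},$$
which is the claim.
\hfill$\Box$

\medskip\par\noindent
{\bf Remark 2.} We do not know whether part (a) holds without
vertex-transitivity. Our proof needs the dimensions in Lemma~\ref{local} to be
the same at all vertices. Nor does it extend to the projective rank, since the
quotient map in that lemma does not preserve orthogonality.
\hfill$\diamond$

\section{Proof of Lemma~\ref{blocks}}\label{last}

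(a) For $0\le j\le n$ we define a representation $R_j$ of $M_n(G)$ in the
$e$-dimensional space of the given representation. A vertex $(v,i)$ with $i<j$
gets the subspace of $v$. A vertex on a level $i>j$ with $i-j$ odd gets the
whole space. All other vertices get the zero subspace.

Consider an edge of $M_n(G)$. If both ends are on levels below $j$, then neither
is the apex, and the edge comes from an edge of $G$. Otherwise one of the ends
has rank zero. So $R_j$ is a representation, of the same kind as the given one.
Choose an integer $c>0$ for which all $cz_j$ are integers. The direct sum of
$cz_j$ copies of $R_j$, over all $j$, has the stated relative ranks.

\medskip\par\noindent
(b) Write $\sigma_i=\sigma_i(q)$ and $\sigma_{-1}=\sigma_0=0$. Then
$\sigma_{i+1}=1+(q-1)\sigma_i$ for $i\ge0$, and the sequence is nondecreasing.
Put
$$y_j=\sigma_{j+1}-\sigma_{j-1}\quad(0\le j\le n-1),\qquad
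y_n=q(\sigma_n-\sigma_{n-1}).$$
These are nonnegative rationals. Telescoping gives
$$\sum_{j<i,\ i-j\ {\rm odd}}y_j=\sigma_i\quad(0\le i\le n),\qquad
\sum_{j\le i}y_j=\sigma_{i+1}+\sigma_i=1+q\sigma_i\quad(0\le i\le n-1).$$
The total is thus $1+q\sigma_{n-1}+y_n=1+q\sigma_n$, and
$\sum_{j>i}y_j=q(\sigma_n-\sigma_i)$ for $0\le i\le n$. Apply part (a) with
$z_j=y_j/(1+q\sigma_n)$. The vertices on level $i$ get relative rank
$$\frac{(\sigma_n-\sigma_i)+\sigma_i}{1+q\sigma_n}=\frac1{q+1/\sigma_n},$$
which is the same for all $i$.
\hfill$\Box$

\end{document}
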